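\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hhat}{\hat h_f}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Wander}{\operatorname{Wander}_{\K}(f)}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title[Multiplicative dependence in orbits]
{An elementary proof of finiteness for multiplicative dependence in orbits modulo finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

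\subjclass[2020]{37P15, 11R27, 11J68}
\keywords{arithmetic dynamics, multiplicative dependence, Thue's method}

\begin{abstract}
B\'erczes, Ostafe, Shparlinski and Silverman proved that, with a few exceptions, a fixed multiplicative relation modulo a finitely generated group holds between two points of an infinite orbit of a rational function over a number field only finitely often. Their proof uses a quantitative form of Roth's theorem and Faltings' theorem. We give a short proof that uses only the residue theorem, the Riemann--Hurwitz formula and basic properties of heights. We also shorten the proof of their theorem on polynomials with varying exponents.
\end{abstract}

\maketitle

\section{Introduction and statements of main results}

\subsection{Motivation}
Let $f$ be a rational function of degree at least $2$ over a number field $\K$. By Northcott's theorem~\cite{Nor}, only finitely many orbits of $f$ in $\PP^1(\K)$ contain a repeated value. Ostafe, Sha, Shparlinski and Zannier~\cite{OSSZ} replaced repetition by multiplicative dependence. B\'erczes, Ostafe, Shparlinski and Silverman~\cite{BOSS} then treated the relation
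\begin{equation}\label{eq:main}
 f^{(n+k)}(\alpha)^r/f^{(k)}(\alpha)^s\in\Gamma,
\end{equation}
where $\Gamma\subseteq\K^*$ is a finitely generated group. Their proof for fixed $r,s$ has two deep inputs. One is the theorem of Hsia and Silverman~\cite{HS} on quasi-integral points in orbits, which rests on a quantitative form of Roth's theorem. The other is Faltings' theorem~\cite{Fal}.

We show that both can be replaced by one weak height inequality, Proposition~\ref{prop:key}. The size of its constant does not matter, so Thue's method is enough to prove it, and we do so from scratch. No finiteness theorem for Diophantine equations or inequalities is assumed, not even for the $S$-unit equation.

\subsection{Notation and conventions}
The following objects are fixed throughout.
\begin{itemize}
\item $f\in\K(X)$ has degree $d\ge2$, and $f^{(n)}$ is its $n$th iterate.
\item $\Wander$ is the set of points of $\PP^1(\K)$ with infinite orbit.
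\item $\|\cdot\|_v$, $v\in M_\K$, are the absolute values of $\K$, normalized so that the product formula holds and $h(x)=\sum_v\log\max\{1,\|x\|_v\}$ is the absolute Weil height.
\item $S$ is a finite set of places containing the archimedean ones, and $R_S$ is the ring of $S$-integers. We take $S$ so large that $\Gamma\subseteq R_S^*$.
\end{itemize}
For a non-zero $g\in\K(X)$ we write $Z(g)=g^{-1}(\{0,\infty\})\subseteq\PP^1(\overline\K)$ for its set of zeros and poles. For $z\in\K^*$ we put
\[
 \ell_S(z)=\sum_{v\notin S}\bigl|\log\|z\|_v\bigr|.
\]
The same sum over all places equals $2h(z)$. Thus
\begin{equation}\label{eq:ell}
 \ell_S(z)\le2h(z),\qquad \ell_S(uz^r)=|r|\,\ell_S(z)\quad(u\in R_S^*,\ r\in\Z).
\end{equation}
Constants implied by $\ll$ and $O$ may depend on $\K$, $S$ and the rational functions under consideration, but not on the points.

\subsection{Main results}
Our theorems carry the same numbers as their counterparts in the arXiv version of~\cite{BOSS}.

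\begin{definition}
For non-zero integers $r,s$, let $\cE(r,s)$ be the set of triples $(n,k,\alpha)\in\Z_{\ge1}\times\Z_{\ge0}\times\Wander$ for which $f^{(n+k)}(\alpha)$ and $f^{(k)}(\alpha)$ lie in $\K^*$ and satisfy~\eqref{eq:main}.
\end{definition}

The first theorem covers relations involving a single iterate. Part~(a) is due to Krieger, Levin, Scherr, Tucker, Yasufuku and Zieve~\cite{KLSTYZ}.

\begin{theorem}\label{thm:one}
\textup{(a)} If $f(\alpha)\in\Gamma$ for infinitely many $\alpha\in\K$, then $\#Z(f)=2$. That is, $f=a(X-b)^{\pm d}$ or $f=a(X-b)^d/(X-c)^d$.

\textup{(b)} If $f^{(n)}(\alpha)\in\Gamma$ for infinitely many $(n,\alpha)\in\Z_{\ge2}\times\Wander$, then $f=aX^{\pm d}$.
\end{theorem}

The next two theorems are the main ones.

\begin{theorem}\label{thm:rs}
Let $rs\ne0$. Suppose that $\#Z(f)\ge3$ and that $0$ is not periodic for $f$. Then $\cE(r,s)$ is finite unless
\begin{equation}\label{eq:exc}
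 f=a(X-b)^d/X^e,\quad ab\ne0,\quad 0<e<d,\quad s/r\in\{-e,d-e\}.
\end{equation}
Even in that case, only finitely many of its triples have $n\ge2$.
\end{theorem}

\begin{theorem}\label{thm:11}
Suppose that $f$ is not of the form $aX^{\pm d}$.

\textup{(a)} If $\cE(1,1)$ is infinite, then $f(X)$ or $f(X^{-1})^{-1}$ equals
\[
 aX(X-b)^{d-1},\quad \frac{aX}{(X-c)^d}\quad\text{or}\quad
 \frac{aX(X-b)^{d-1}}{(X-c)^{d-1}},
\]
where $a,b,c\in\K^*$ and $b\ne c$.

\textup{(b)} Only finitely many triples in $\cE(1,1)$ have $n\ge2$.
\end{theorem}

\begin{remark}
In~\cite[Theorem~1.3]{BOSS} there is a further restriction $n\ge1+\log_d|s/r|$, which we do not need, and the exception~\eqref{eq:exc} does not appear. The maps in~\eqref{eq:exc} have only two finite zeros and poles. So if one counts only finite zeros and poles, as in~\cite[Section~2.2]{BOSS}, that statement follows in full from ours.

If $\infty$ is counted, the exception is unavoidable. Indeed, in case~\eqref{eq:exc} the function $f(X)^r/X^s$ is $a^r(X-b)^{dr}$ or $a^r(1-b/X)^{dr}$. Hence $\cE(r,s)$ is infinite whenever $\Gamma$ is infinite and contains $a$. The example $f=(1-X)^2/X$, $r=s=1$, of~\cite[Remark~1.6]{BOSS} is of this kind.
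\end{remark}

\begin{remark}
The list in~\cite[Theorem~1.4]{BOSS} also contains the family $aX^d/(X-b)^{d-1}$. Conjugation by $X^{-1}$ turns it into our first family.
\end{remark}

For polynomials the exponents may vary.

\begin{theorem}\label{thm:poly}
Let $f\in\K[X]$ have at least two distinct roots, and suppose that $0$ is not periodic for $f$. Then, for all but finitely many $\alpha\in\K$, any two values $f^{(i)}(\alpha)$ and $f^{(j)}(\alpha)$ with $i>j\ge1$ are multiplicatively independent modulo $\Gamma$.
\end{theorem}

In~\cite{BOSS} all roots of $f$, and also of $f^{(2)}$ when $d=2$, are assumed to be simple. Our proof of Theorem~\ref{thm:poly} is shorter than the original one, but unlike our other proofs it is not elementary: it still uses Faltings' theorem and linear forms in logarithms. We do not discuss~\cite[Theorem~1.10]{BOSS}, which does not involve $\Gamma$ and already has a direct proof.

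\subsection{Relation to earlier work}
We keep from~\cite{BOSS} the plan of treating large iterates by a comparison of heights, and the remaining ones by means of the function $f^{(n)}(X)^r/X^s$. The comparison in~\cite{BOSS} needs two thirds of the height of an iterate to come from places outside $S$. The higher-dimensional version of Mello and Yasufuku~\cite{MY} likewise assumes a large proportion. We take $f^{(k)}(\alpha)$ as the unknown and bound only $n$, and for this any positive proportion suffices. Two short counts of zeros and poles then replace the genus computation and the case analyses of~\cite{BOSS}.

The closest work is that of Li and Shparlinski~\cite{LS}, who also avoid the theorems of Roth and Faltings by working with a small proportion. They treat polynomials at algebraic integers, and obtain their inequality from bounds for decomposable form equations, hence from Baker's theory. Their results are effective, while ours are not. For extensions in other directions see~\cite{BBGMOS,Sha}.

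Proposition~\ref{prop:key} is not new as a statement, since it follows from Roth's theorem. Its proof here adapts the treatment of the unit equation by Beukers and Schlickewei~\cite{BS}; see also~\cite[Section~5.2]{BG}. Lemma~\ref{lem:gap} is a variant of their height lemma, and the idea of applying it to two points with nearly the same direction is taken from them too. The underlying Pad\'e identities go back to Thue and Siegel, and their construction by residues to Mahler~\cite{Mah}. In the proof of Theorem~\ref{thm:poly}, the division into two cases follows~\cite{OSSZ,BOSS}, and the integral case is the argument of Schinzel and Tijdeman~\cite{ST}.

\section{Preliminaries}

\subsection{Heights and preimages}
We use two textbook facts~\cite[Chapter~3]{Sil}. Sets of bounded height in $\PP^1(\K)$ are finite, and $h(g(x))=(\deg g)h(x)+O(1)$ for $g\in\K(X)$. By the second fact the canonical height $\hhat=\lim d^{-n}h\circ f^{(n)}$ exists and satisfies
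\[
 \hhat=h+O(1),\qquad \hhat\circ f=d\,\hhat .
\]
If $\hhat(\beta)=0$, then the orbit of $\beta$ has bounded height and so is finite. By the first fact, $\hhat$ therefore has a positive minimum on $\Wander$. Hence
\begin{equation}\label{eq:comp}
 \hhat(\beta)\ll 1+h(\beta)\ll\hhat(\beta)\qquad(\beta\in\Wander).
\end{equation}
Moreover $f^{(k)}(\alpha)=\beta$ gives $d^k\hhat(\alpha)=\hhat(\beta)$. So for each $\beta\in\PP^1(\K)$,
\begin{equation}\label{eq:back}
 \#\{(k,\alpha)\in\Z_{\ge0}\times\Wander: f^{(k)}(\alpha)=\beta\}<\infty .
\end{equation}

By the Riemann--Hurwitz formula, $f$ has $2d-2$ critical points counted with multiplicity. So every finite $V\subseteq\PP^1(\overline\K)$ satisfies
\begin{equation}\label{eq:RH}
 \#f^{-1}(V)-2\ge d\,(\#V-2).
\end{equation}
The following consequence is well known; compare~\cite[Lemma~3.2]{KLSTYZ}.

\begin{lemma}\label{lem:three}
If $f$ is not of the form $aX^{\pm d}$, then $\#Z(f^{(n)})\ge3$ for all $n\ge2$.
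\end{lemma}

\begin{proof}
Since $f$ is surjective, $2\le\#Z(f)\le\#Z(f^{(2)})\le\cdots$. If $\#Z(f^{(2)})=2$, then each point of $V=\{0,\infty\}\cup Z(f)$ has just one preimage. Then~\eqref{eq:RH} gives $\#V=2$, so $Z(f)=\{0,\infty\}$ and $f=aX^{\pm d}$.
\end{proof}

\subsection{A lemma from Thue's method}
For a non-zero vector $\mathbf z\in\K^3$ let $h(\mathbf z)=\sum_v\log\max_i\|z_i\|_v$. By the product formula this is invariant under scaling.

\begin{lemma}\label{lem:gap}
Let $x,y\in\K\smallsetminus\{0,1\}$, let $n\ge1$ and $m=2n+1$, and put $a=y/x^m$ and $b=(1-y)/(1-x)^m$. Then
\[
 h(a)+h(b)\ge n\,(h(x)-4).
\]
\end{lemma}

\begin{proof}
Let $P=T(T-1)(T-x)$. For $j=0,1$ let $\mathbf r_j\in\K^3$ be the vector of residues of $T^j/P^{n+1}$ at $T=0,1,x$. By the residue theorem its coordinates have sum zero.

The vectors $\mathbf r_0,\mathbf r_1$ are linearly independent. Indeed, if $c_0\mathbf r_0+c_1\mathbf r_1=0$, then integrating the partial fraction expansion gives
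\[
 (c_0+c_1T)/P^{n+1}=(Q/P^n)'
\]
for a polynomial $Q$ of degree less than $3n$. The left side vanishes at $\infty$ to order at least $3n+2$. If $Q\ne0$, the right side vanishes there to order exactly $3n+1-\deg Q$. So $Q=0$ and $c_0=c_1=0$. We may therefore fix $j$ such that $\mathbf r_j$ is not a multiple of $(1-y,y,-1)$.

Let $\theta,\theta',\theta''$ be the roots of $P$ in any order, and put $p=\theta-\theta'$ and $q=\theta-\theta''$. The substitution $T=\theta+pqz$ turns $P$ into $(pq)^2z(1+pz)(1+qz)$. So the residue at $\theta$ is $A_\theta/(pq)^m$, where $A_\theta$ is the coefficient of $z^n$ in
\[
 (\theta+pqz)^j(1+pz)^{-n-1}(1+qz)^{-n-1}.
\]
This is a form of degree $n+j$ in $\theta,p,q$. Its coefficients are integers whose absolute values have sum at most $\binom{3n+1}{n}+\binom{3n}{n-1}\le2^{3n+1}$. Put $\mathbf A=(A_0,A_1,-A_x)$ and $H=h(1-x,x,1)$. Since $\theta,p,q\in\{0,\pm1,\pm x,\pm(1-x)\}$, the triangle inequality at each place gives
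\[
 h(\mathbf A)\le(n+1)H+(3n+1)\log2 .
\]

At $\theta=0,1,x$ we have $pq=x,\ 1-x,\ -x(1-x)$ respectively. Compare the two vectors
\begin{align*}
 x^m(1-x)^m\,\mathbf r_j&=\bigl(A_0(1-x)^m,\ A_1x^m,\ -A_x\bigr),\\
 (1-y,\ y,\ -1)&=\bigl(b(1-x)^m,\ ax^m,\ -1\bigr).
\end{align*}
They are independent and have coordinate sum zero. Hence $\mathbf A$ and $\mathbf B=(b,a,-1)$ are independent and orthogonal to $((1-x)^m,x^m,1)$. This last vector is therefore proportional to the cross product $\mathbf A\times\mathbf B$, and
\begin{align*}
 (2n+1)H=h(\mathbf A\times\mathbf B)&\le h(\mathbf A)+h(\mathbf B)+\log2\\
 &\le(n+1)H+h(a)+h(b)+(3n+2)\log2 .
\end{align*}
The lemma follows, since $H\ge h(x)$ and $(3n+2)\log2<4n$.
\end{proof}

\subsection{Functions with three zeros and poles}

\begin{proposition}\label{prop:key}
Let $g\in\K(X)$ be non-zero with $\#Z(g)\ge3$. Then
\[
 h(x)\ll1+\ell_S(g(x))\qquad\text{for all }x\in\PP^1(\K)\smallsetminus Z(g).
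\]
In particular, $g(x)\in R_S^*$ for only finitely many $x\in\PP^1(\K)$.
\end{proposition}

\begin{proof}
Passing to a finite extension of $\K$ and the places above $S$ changes neither side. Enlarging $S$ can only decrease $\ell_S$, and a M\"obius change of variable alters $h$ by $O(1)$. So we may assume that $0,1,\infty\in Z(g)$ and
\[
 g=c\prod_i(X-a_i)^{e_i},\qquad a_1=0,\quad a_2=1,\quad e_i\ne0,\quad \sum_ie_i\ne0,
\]
where $c$ and the differences $a_i-a_j$, $i\ne j$, are $S$-units. Let $v\notin S$. If $\|x\|_v>1$, then all the $\|x-a_i\|_v$ are equal. Otherwise at most one of them differs from $1$. In both cases $|\log\|x-a_i\|_v|\le|\log\|g(x)\|_v|$ for every $i$. Hence $\ell_S(x)$ and $\ell_S(1-x)$ are at most $\ell_S(g(x))$.

If the inequality fails, there is thus a sequence of points $x\in\K$ along which $h(x)\to\infty$ and $\ell_S(x)+\ell_S(1-x)=o(h(x))$. Consider the finitely supported real vectors
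\[
 \bw(x)=\frac1{h(x)}\bigl(\log\|x\|_v,\ \log\|1-x\|_v\bigr)_{v\in M_\K},
\]
and let $|\cdot|$ be the sum of the absolute values of the coordinates. Along the sequence, $|\bw(x)|=2+2h(1-x)/h(x)$ is bounded, and the contribution of the places outside $S$ tends to $0$. Since $S$ is finite, a subsequence of the $\bw(x)$ converges in this norm. So we can fix $x$ with $h(x)\ge8$ such that $|\bw(y)-\bw(x)|\le1/4$ for points $y\in\K$ of arbitrarily large height.

For such a $y$ put $t=h(y)/h(x)$, and choose $m=2n+1$ with $|t-m|\le1$. Lemma~\ref{lem:gap} gives
\[
 n\le\frac{2h(a)+2h(b)}{h(x)}=|t\,\bw(y)-m\,\bw(x)|
 \le\frac t4+|\bw(x)|\le\frac{n+1}2+|\bw(x)| .
\]
This is impossible, because $x$ is fixed and $n\to\infty$ as $h(y)\to\infty$.
\end{proof}

\section{Proofs of main results}

\subsection{Reduction to counting zeros and poles}
Given $r,s$, put
\[
 g_n(X)=f^{(n)}(X)^r/X^s .
\]

\begin{proposition}\label{prop:red}
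Let $rs\ne0$, and suppose that $f$ is not of the form $aX^{\pm d}$. Then all but finitely many $(n,k,\alpha)\in\cE(r,s)$ satisfy $\#Z(g_n)\le2$.
\end{proposition}

\begin{proof}
Put $\beta=f^{(k)}(\alpha)$, so that $g_n(\beta)\in\Gamma$. If $n\ge2$, then by Lemma~\ref{lem:three} we may apply Proposition~\ref{prop:key} to $f^{(2)}$ at the point $f^{(n-2)}(\beta)$. With~\eqref{eq:ell} and~\eqref{eq:comp} this gives
\[
 d^{n-2}\hhat(\beta)\ll1+\ell_S\bigl(f^{(n)}(\beta)\bigr)
 =1+|s/r|\,\ell_S(\beta)\ll(1+|s/r|)\,\hhat(\beta).
\]
So $n$ is bounded. For each $n$ with $\#Z(g_n)\ge3$, Proposition~\ref{prop:key} applied to $g_n$ leaves finitely many $\beta$. By~\eqref{eq:back}, each of these comes from finitely many $(k,\alpha)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}
Part (a) is Proposition~\ref{prop:key} with $g=f$. For (b), suppose that $f$ is not of the form $aX^{\pm d}$. Lemma~\ref{lem:three} and Proposition~\ref{prop:key} with $g=f^{(2)}$ confine $f^{(n-2)}(\alpha)$ to a finite set, and~\eqref{eq:back} applies. \qed

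\subsection{Proof of Theorem~\ref{thm:rs}}
By Proposition~\ref{prop:red} it suffices to show that $\#Z(g_n)\le2$ forces $n=1$ and~\eqref{eq:exc}. With $F=f^{(n)}$ we have
\begin{equation}\label{eq:orders}
 \ord_0g_n=r\ord_0F-s,\qquad \ord_\infty g_n=r\ord_\infty F+s .
\end{equation}
If both orders vanished, then $F$ would fix or interchange $0$ and $\infty$, and $0$ would be periodic. So $Z(g_n)$ meets $\{0,\infty\}$, and has at most one point outside this set. Since $Z(F)$ and $Z(g_n)$ agree outside $\{0,\infty\}$, we get $Z(F)\subseteq\{0,\infty,b\}$ for some $b$. But $\#Z(F)\ge d^{n-1}+2$ by~\eqref{eq:RH}. Hence $n=1$ and $Z(f)=\{0,\infty,b\}$.

Thus $f$ maps $\{0,\infty\}$ into itself. As $0$ is not periodic, $f(0)=f(\infty)=\infty$. So $b$ is the only zero of $f$, and $f=a(X-b)^d/X^e$ with $0<e<d$. Finally $b\in Z(g_1)$, so one of the orders~\eqref{eq:orders} vanishes. This means that $s/r=-e$ or $s/r=d-e$. \qed

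\subsection{Proof of Theorem~\ref{thm:11}}
By Proposition~\ref{prop:red} it suffices to show that $\#Z(g_n)\le2$ forces $n=1$ and one of the forms in (a). By hypothesis and Lemma~\ref{lem:three}, $F=f^{(n)}=Xg_n$ is not a constant times a power of $X$. So $g_n$ has exactly one zero $b$ and one pole $c$, and some $p\in\{0,\infty\}$ is different from both. Replacing $f$ by $f(X^{-1})^{-1}$ replaces $g_n$ by $g_n(X^{-1})^{-1}$, so we may assume that $p=0$.

Then $0$ is a simple zero of $F$, and the only other zero is $b$. The ramification index of $F$ at $b$ is therefore $d^n-1$. It is a product of $n$ ramification indices of $f$, which cannot all equal $d$. Hence $d^n-1\le d^{n-1}(d-1)$, that is, $n=1$. The three forms of $f=Xg_1$ in (a) correspond to $c=\infty$, to $b=\infty$, and to $b,c\ne\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:poly}}
Here, and only here, we use two deep results.
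\begin{itemize}
\item A curve of genus at least $2$ over a number field has finitely many rational points (Faltings~\cite{Fal}).
\item Let $\gamma_1,\dots,\gamma_t\in\K^*$, and let $b_1,\dots,b_t$ be integers of absolute value at most $B$, where $B\ge3$. If $\xi=\prod\gamma_i^{b_i}\ne1$, then for each place $v$
\begin{equation}\label{eq:baker}
 -\log\|\xi-1\|_v\le C(\K,v,t)\,(\log B)\prod_i\bigl(1+h(\gamma_i)\bigr)
\end{equation}
(Matveev and Yu; see~\cite[Proposition~3.10]{BEG}).
\end{itemize}

Enlarging $\K$, $S$ and $\Gamma$, we may assume that $R_S$ is a principal ideal domain, that $\Gamma=R_S^*$, and that $f=c\prod(X-a_i)^{e_i}$, where $a_i\in R_S$ and $c$ and all $a_i-a_j$, $i\ne j$, are $S$-units. Note that $\#Z(f)\ge3$. We discard the preperiodic $\alpha$, and those with $f^{(j)}(\alpha)\in R_S^*\cup\{0\}$ for some $j\ge1$. By Northcott's theorem, Proposition~\ref{prop:key} and~\eqref{eq:back}, these are finite in number.

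For any other $\alpha$, a dependence gives $(n,k,\alpha)\in\cE(r,s)$ with $rs\ne0$. An element of $\K^*$ with a non-zero power in $R_S^*$ lies in $R_S^*$, so we may take $\gcd(r,s)=1$ and $s>0$. Put $\beta=f^{(k)}(\alpha)$ and $x=f^{(n-1)}(\beta)$. Then
\begin{equation}\label{eq:val}
 r\ord_vf(x)=s\ord_v\beta,\quad\text{so}\quad s\mid\ord_vf(x)\qquad(v\notin S).
\end{equation}
As $f(x)\notin R_S^*$, we have $\ell_S(f(x))\gg s\ge1$. Proposition~\ref{prop:key} now gives
\[
 \hhat(\beta)\le\hhat(x)\ll\ell_S(f(x))=|s/r|\,\ell_S(\beta)\ll|s/r|\,\hhat(\beta),
\]
so $|r|\ll s$. By Theorem~\ref{thm:rs}, bounded values of $s$ therefore account for finitely many $\alpha$. By~\eqref{eq:back}, so do bounded values of $h(x)$. It remains to show that $s$ and $h(x)$ cannot both be large.

\smallskip\noindent\textbf{Case A: $\beta\in R_S$.}
Then $x\in R_S$, so $\log\|x\|_{v_0}\ge h(x)/\#S$ for some $v_0\in S$. Put
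\[
 \xi=\Bigl(\frac{x-a_1}{x-a_2}\Bigr)^{e_1e_2}.
\]
For large $h(x)$ we have $\xi\ne1$ and $-\log\|\xi-1\|_{v_0}\gg h(x)$. The $x-a_i$ are pairwise coprime in $R_S$, so~\eqref{eq:val} gives $s\mid\ord_v\xi$ for all $v\notin S$. Hence $\xi=y^s\prod\varepsilon_i^{b_i}$, where $y\in\K^*$, the $\varepsilon_i$ are fixed generators of $R_S^*$, and $0\le b_i<s$. Since $s\ll\ell_S(f(x))\ll h(x)$, we have
\[
 s\,(1+h(y))\le h(\xi)+O(s)\ll h(x).
\]
Now~\eqref{eq:baker} gives $h(x)\ll h(x)\log(3s)/s$, so $s$ is bounded.

\smallskip\noindent\textbf{Case B: $\beta\notin R_S$.}
At a place $v\notin S$ with $\ord_v\beta<0$ we have $\ord_vf(x)=d^n\ord_v\beta$, so $s=d^n$ by~\eqref{eq:val}. If $s>d^2$, then $m=d^3$ divides $s$. Thus $f(x)=uy^m$, with $y\in\K^*$ and $u$ in a fixed finite set of representatives of $R_S^*/(R_S^*)^m$. Each geometric component of the curve $f(X)=uY^m$ is a cyclic cover of the $X$-line, of some degree $D$. Its ramification indices above $a_1$, $a_2$ and $\infty$ are at least $m/d\ge4$. So its genus $G$ satisfies $2G-2\ge D(-2+3\cdot\frac34)>0$. By Faltings' theorem, $x$ lies in a finite set. \qed

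\end{document}
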